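\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\stmod}{stmod}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Tensor ideals and varieties: a short proof]{A short proof of the tensor
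product and classification theorems for quantum elementary abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pevtsova and Witherspoon proved that support varieties for a tensor product of
Taft algebras have the tensor product property and classify the thick tensor
ideals of the stable module category. We give a short, self-contained proof of
both theorems. It rests on one explicit diagram, which shows that every thick
tensor ideal of the bounded derived category is generated by complexes whose
homology is a sum of trivial modules.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the modules of a quantum elementary abelian group, the Hopf
algebra
\[
A=k[X_1,\ldots,X_n]/(X_1^\ell,\ldots,X_n^\ell)\rtimes G,
\qquad G=(\Z/\ell\Z)^{\times n},
\]
obtained by tensoring together $n$ Taft algebras of dimension $\ell^2$. Its
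cohomology is a polynomial ring, and each $A$-module $M$ has a support variety
$V_A(M)\subset\Proj\coh^*(A,k)$ (see Section~\ref{recollections}). Although the
tensor product of $A$-modules is not symmetric, Pevtsova and Witherspoon
\cite{PW15} showed that these varieties behave as they do for an elementary
abelian $p$-group. We give a new proof of their two main results.

\begin{thm}[Tensor product theorem]\label{thm:tensor}
The equality $V_A(M\ot N)=V_A(M)\cap V_A(N)$ holds for all finitely generated
$A$-modules $M$ and $N$.
\end{thm}

\begin{thm}[Classification of tensor ideals]\label{thm:class}
Taking support varieties defines an inclusion-preserving bijection from the thick
tensor ideals of $\stmod A$ to the specialization closed subsets of
$\Proj\coh^*(A,k)$.
\end{thm}

The bijection and its inverse are written out in Theorem~\ref{thm:refined}.

In \cite{PW15} the two theorems have separate proofs. The first uses rank
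varieties and the Avrunin--Scott type theorem of \cite{PW09}. The second is
reduced to a theorem of Carlson and Iyengar \cite[Theorem~5.6]{CI} on artinian
complete intersections. That theorem is proved in turn by way of the Koszul
differential graded (DG) algebra, its quasi-isomorphism with an exterior algebra,
the BGG correspondence, and a tensor nilpotence theorem. Later work treats wider
classes of Hopf algebras. Negron and Pevtsova \cite{NP1,NP2} use support along
noncommutative hypersurfaces, extended to infinite dimensional modules for the
classification. Nakano, Vashaw and Yakimov \cite{NVY} derive the tensor product
property from the structure of the Balmer spectrum.

None of these tools is needed here. Our main observation,
Lemma~\ref{lem:split}, is that in the derived category the cone of multiplication
by $X_i$ splits into summands, on the homology of each of which the $i$th
generator of $G$ acts as a scalar. The proof is a single diagram of modules. After
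$n$ applications, any module has been replaced by a complex built from the trivial
module $k$ alone, without changing the tensor ideal it generates. Such complexes
come from DG modules over the polynomial ring $\coh^*(A,k)$, where a short
Noetherian induction finishes the job. Both theorems follow at once. Beyond the
basic formalism of derived categories and Hopf algebras, we quote only Hilbert's
syzygy theorem and Rickard's description of the stable module category.

Several ideas are borrowed. The plan of taking cones on the $X_i$ and then passing
to a polynomial ring is that of \cite{CI}, which follows \cite{ABIM,BIK}.
Lemma~\ref{lem:split}, which we have not found in the literature, takes the place
of the Koszul algebra and the exterior algebra in that plan.
Proposition~\ref{prop:hopkins} is the polynomial case of \cite[Theorem~3.2]{CI}, a
DG version of the theorem of Hopkins and Neeman \cite{Ho,Nee}. We prove it
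directly, but the use of residue fields over a regular ring is well known (see
\cite{DS,Ma}) and we claim no novelty for that step. The use of duals in
Section~\ref{product} is modeled on \cite[Theorem~3.2.1 and
Proposition~4.1.1]{NVY}, and the formal argument in Section~\ref{ideal} is the one
used in \cite{CI,PW15}.

Section~\ref{recollections} fixes notation and verifies the formal properties of
varieties. Section~\ref{cone} contains the splitting of the cone. In
Section~\ref{thick} we show that the tensor ideal generated by a complex is
determined by its support. Theorems~\ref{thm:tensor} and~\ref{thm:class} are
deduced in Sections~\ref{product} and~\ref{ideal}.

We fix integers $n\geq1$ and $\ell\geq2$, and a field $k$ with a primitive
$\ell$th root of unity $q$. The field need not be algebraically closed. Unadorned
tensor products are over $k$, and $A$-modules are finite dimensional left modules
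unless we say otherwise.

\section{Recollections}\label{recollections}

\subsection{The algebra and its cohomology}
The Taft algebra $T_i$ has generators $X_i,g_i$, with
\[
X_i^\ell=0,\quad g_i^\ell=1,\quad g_iX_i=qX_ig_i,\quad
\Delta(X_i)=X_i\ot1+g_i\ot X_i,\quad \Delta(g_i)=g_i\ot g_i.
\]
Then $A=T_1\ot\cdots\ot T_n$, and $G$ is the group generated by the $g_i$. The
$X_i$ generate a nilpotent ideal with quotient $kG$. The simple $A$-modules are
therefore the one-dimensional modules $S_\chi$, on which $G$ acts by a character
$\chi$ and each $X_i$ acts as zero. We have
$S_\chi\ot S_{\chi'}\simeq S_{\chi\chi'}$.

Let $Q_j$ be the projective $T_i$-module $k[X_i]/(X_i^\ell)$ in which $g_i$
multiplies the generator by $q^j$. The trivial $T_i$-module has the resolution
\[
P_i:\qquad\cdots\longrightarrow Q_1\xrightarrow{\ X_i\ }Q_0
\xrightarrow{X_i^{\ell-1}}Q_1\xrightarrow{\ X_i\ }Q_0,
\]
whose periodicity is a chain map $y_i$ of cohomological degree $2$. Thus
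$P=P_1\ot\cdots\ot P_n$ is a projective resolution of $k$ over $A$, on which
\[
B=k[y_1,\ldots,y_n],\qquad \deg y_i=2,
\]
acts by chain maps. As $\Hom_{T_i}(Q_1,k)=0$, the complex $\Hom_A(P,k)$ lies in
even degrees, and has as a basis the composites of the monomials in the $y_i$ with
the augmentation. So the action of $B$ on $P$ induces an isomorphism of graded
algebras
\begin{equation}\label{eq:coh}
B\xrightarrow{\ \sim\ }\Ext_A^*(k,k)=\coh^*(A,k).
\end{equation}
Ideals, primes and localizations of $B$ are always homogeneous. We write $\fm$ for
$(y_1,\ldots,y_n)$, so that $\Proj B$ is the set of primes other than $\fm$.

\subsection{Thick subcategories and varieties}
Let $\cD$ be the bounded derived category of $A$-modules. We identify it with the
category of complexes of arbitrary $A$-modules having finite dimensional total
homology, with quasi-isomorphisms inverted. We write
$\Ext^*_A(M,N)=\bigoplus_m\Hom_\cD(M,N[m])$.

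A \emph{thick} subcategory is a full triangulated subcategory closed under direct
summands, and $\Thick(M)$ denotes the smallest one containing $M$. It is a
\emph{thick tensor ideal} if it is also closed under tensoring, on either side,
with arbitrary objects. For $M\in\cD$ we set
\[
\gen{M}=\Thick\Big(\bigoplus_\chi M\ot S_\chi\Big).
\]
Composition series show that $\gen{k}=\cD$.

A homogeneous element $b\in B$ of degree $d$ is a morphism $k\to k[d]$. It gives a
morphism $b\ot M:M\to M[d]$, natural in $M$. Hence $B$ acts on every
$\Ext_A^*(N,M)$, compatibly with composition.

\begin{defn}
The \emph{support} $\Supp M$ of $M\in\cD$ is the set of primes of $B$ containing
the annihilator of $\Ext^*_A(M,M)$. The \emph{support variety} of $M$ is
$V_A(M)=\Supp M\setminus\{\fm\}\subset\Proj B$.
\end{defn}

For a module this is the cohomological support variety of \cite{PW15}. Note that
$\fm\in\Supp M$ whenever $M\neq0$. By naturality of $b\ot M$,
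\begin{equation}\label{eq:supp}
\begin{aligned}
\fp\notin\Supp M
&\iff b\ot M=0\ \text{ for some homogeneous } b\notin\fp\\
&\iff \Ext^*_A(N,M)_\fp=0\ \text{ for all } N\in\cD .
\end{aligned}
\end{equation}
Part (i) of the next lemma is also observed in \cite[Lemma~3.1]{PW15}.

\begin{lem}\label{lem:formal}
Let $M,N\in\cD$.
\begin{itemize}
\item[(i)] $M\ot S_\chi\simeq S_\chi\ot M$ for every character $\chi$.
\item[(ii)] If $M'\in\gen M$ and $N'\in\gen N$, then $M'\ot N'\in\gen{M\ot N}$. In
particular, $\gen M$ is the smallest thick tensor ideal containing $M$.
\item[(iii)] For each prime $\fp$, the objects whose support does not contain $\fp$
form a thick tensor ideal. In particular, $M\in\gen N$ implies
$\Supp M\subset\Supp N$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Identify both sides with $M$ as complexes of vector spaces. The two actions of
$G$ agree, while $X_i$ acts as $X_i$ on the left side and as $\chi(g_i)X_i$ on the
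right. Choose $\gamma\in G$ with $\gamma X_i=\chi(g_i)X_i\gamma$ for all $i$.
Multiplication by $\gamma$ is the required isomorphism.

(ii) By (i), $(M\ot S_\chi)\ot(N\ot S_{\chi'})\simeq M\ot N\ot S_{\chi\chi'}$, and
the tensor product is exact in each variable. For the second claim take one of the
two factors to be $k$.

(iii) These objects form a thick subcategory by the last condition in
\eqref{eq:supp}. It is closed under $-\ot S_\chi$ by the middle condition, so it is
a tensor ideal by (ii).
\end{proof}

\section{The cone of $X_i$}\label{cone}

Fix $i$, write $X=X_i$ and $g=g_i$, and let $A'$ be the tensor product of the other
$n-1$ Taft algebras. Let $M$ be a bounded complex of $A$-modules. For
$j\in\Z/\ell\Z$, the part of $M$ of \emph{weight} $j$ is the $q^j$-eigenspace $M_j$
of $g$. To give $M$ is the same as to give a cycle
\[
M_0\xrightarrow{X}M_1\xrightarrow{X}\cdots\xrightarrow{X}M_{\ell-1}
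\xrightarrow{X}M_0
\]
of bounded complexes of $A'$-modules in which any $\ell$ consecutive maps compose
to zero.

Let $M(r)=M\ot S_\chi$, where $\chi(g)=q^r$ and $\chi$ is trivial on the other
generators of $G$. This is the same cycle with its weights shifted:
$M(r)_j=M_{j-r}$. Multiplication by $X$ is then a map of complexes of $A$-modules
$X:M(1)\to M$. Let $C$ be its cone.

\begin{lem}\label{lem:split}
There are bounded complexes of $A$-modules $C^{(j)}$, for $j\in\Z/\ell\Z$, and a
quasi-isomorphism $\bigoplus_jC^{(j)}\to C$, such that $g$ acts on
$\coh^*(C^{(j)})$ as the scalar $q^j$.
\end{lem}

\begin{proof}
Fix $j$. Define complexes of $A$-modules $U$, $W$ and maps $\alpha$, $u$, $\beta$
by the following diagram, whose columns have weights $j,j+1,\ldots,j+\ell-1$ and
then $j$ again.
\[
\xymatrix@C=1.7pc@R=1.9pc{
M(1) & M_{j-1}\ar[r]^-{X} & M_j\ar[r]^-{X} & M_{j+1}\ar[r]^-{X}
 & \cdots\ar[r]^-{X} & M_{j+\ell-2}\ar[r]^-{X} & M_{j-1}\\
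U\ar[u]^{\alpha}\ar[d]_{u}
 & M_{j-1}\ar[r]^-{X}\ar[u]^{1}\ar[d]_{X}
 & M_j\ar[r]^-{1}\ar[u]^{1}\ar[d]_{1}
 & M_j\ar[r]^-{1}\ar[u]^{X}\ar[d]_{1}
 & \cdots\ar[r]^-{1}
 & M_j\ar[r]^-{X^{\ell-1}}\ar[u]^{X^{\ell-2}}\ar[d]_{1}
 & M_{j-1}\ar[u]_{1}\ar[d]^{X}\\
W\ar[d]_{\beta}
 & M_j\ar[r]^-{1}\ar[d]_{1}
 & M_j\ar[r]^-{1}\ar[d]_{X}
 & M_j\ar[r]^-{1}\ar[d]_{X^2}
 & \cdots\ar[r]^-{1}
 & M_j\ar[r]^-{0}\ar[d]_{X^{\ell-1}}
 & M_j\ar[d]^{1}\\
M & M_j\ar[r]^-{X} & M_{j+1}\ar[r]^-{X} & M_{j+2}\ar[r]^-{X}
 & \cdots\ar[r]^-{X} & M_{j+\ell-1}\ar[r]^-{X} & M_j
}
\]
Thus $(\alpha,u,\beta)$ is $(1,X,1)$ in weight $j$, and is $(X^{r-1},1,X^r)$ in
weight $j+r$ for $1\leq r\leq\ell-1$. Since $X^\ell=0$, the two middle rows are
indeed complexes of $A$-modules, and every square commutes. In each weight we have
$\beta u=X\alpha$.

Let $C^{(j)}$ be the cone of $u$. The pair $(\alpha,\beta)$ induces a map
$C^{(j)}\to C$, which is the identity in weight $j$. In every other weight
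$C^{(j)}$ is the cone of an identity map, and so is acyclic. Hence the homology of
$C^{(j)}$ lies in weight $j$, and the sum of these maps over all $j$ is a
quasi-isomorphism in each weight.
\end{proof}

We say that $M\in\cD$ has \emph{trivial homology} if $G$ acts trivially on
$\coh^*(M)$. Since $X_i$ shifts weights, it then acts as zero, and $\coh^*(M)$ is a
sum of copies of $k$.

\begin{prop}\label{prop:trivial}
For every $M\in\cD$ there is a complex $M'\in\cD$ with trivial homology such that
$\gen{M'}=\gen{M}$.
\end{prop}

\begin{proof}
We may assume that $g_1,\ldots,g_{i-1}$ act trivially on $\coh^*(M)$. By induction
it is enough to find $M'$ with $\gen{M'}=\gen M$ for which $g_1,\ldots,g_i$ act
trivially on $\coh^*(M')$. In the notation above, take
\[
M'=\bigoplus_jC^{(j)}(-j).
\]
Since $G$ acts semisimply, the long exact sequence of the cone shows that
$g_1,\ldots,g_{i-1}$ act trivially on $\coh^*(C)$. By Lemma~\ref{lem:split},
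$g_1,\ldots,g_i$ act trivially on $\coh^*(M')$, and $\gen{M'}=\gen C$.

Clearly $C\in\gen M$. Conversely, the map $X:M(r+1)\to M(r)$ has cone $C(r)$, so it
is invertible in the Verdier quotient $\cD/\gen C$. The composite of $\ell$ such
maps is $X^\ell=0$. Therefore $M$ vanishes in the quotient, that is, $M\in\gen C$.
\end{proof}

\section{The thick subcategory lemma}\label{thick}

Regard $B$ as a DG algebra with zero differential. A DG $B$-module $F$ is
\emph{finite semifree} if it has a homogeneous basis $e_1,\ldots,e_r$ over $B$ with
$de_t\in Be_1+\cdots+Be_{t-1}$ for all $t$. In that case $F\ot_B-$ and
$\Hom_B(F,-)$ preserve quasi-isomorphisms.

Let $\cF$ be the triangulated subcategory generated by $B$ in the derived category
of DG $B$-modules. Up to isomorphism, its objects are the finite semifree modules,
and it is closed under the derived tensor product. By Hilbert's syzygy theorem,
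$\cF$ contains every finitely generated graded $B$-module, viewed as a DG module
with zero differential. For $F\in\cF$ we set
\[
\Supp F=\{\fp\mid\coh^*(F)_\fp\neq0\}.
\]
The first lemma is an instance of derived Morita theory \cite{Ke}.

\begin{lem}\label{lem:Phi}
There is an exact functor $\Phi:\cF\to\cD$ such that
\begin{itemize}
\item[(i)] every complex with trivial homology is isomorphic to some $\Phi(F)$;
\item[(ii)] $\Supp\Phi(F)=\Supp F$ for all $F\in\cF$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi(F)=P\ot^{\mathbf L}_BF$. Then $\Phi(B)=P\simeq k$, so $\Phi$ takes $\cF$
into $\cD$. On the graded endomorphisms of $B$ it induces the isomorphism
\eqref{eq:coh}, so it is fully faithful by the five lemma. Its essential image is
therefore the triangulated subcategory generated by $k$. By truncation, this
contains every complex with trivial homology.

Full faithfulness also gives
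$\coh^*(F)=\Hom^*_\cF(B,F)\simeq\Ext_A^*(k,\Phi(F))$. This is an isomorphism of
$B$-modules, since $B$ acts on both sides by precomposition. If
$\fp\notin\Supp\Phi(F)$, then $\coh^*(F)_\fp=0$ by \eqref{eq:supp}. Conversely, if
$\coh^*(F)_\fp=0$, then $\Ext_A^*(-,\Phi(F))_\fp$ vanishes on $k$, hence on
$\Phi(F)\in\Thick(k)$. So $\fp\notin\Supp\Phi(F)$.
\end{proof}

\begin{cor}[Realization]\label{cor:real}
For an ideal $\fa$ of $B$, the support of $\Phi(B/\fa)$ is the set of primes
containing $\fa$. \qed
\end{cor}

\begin{lem}\label{lem:factor}
Let $F$ be finite semifree and let $\fp\in\Supp F$. For some homogeneous
$s\notin\fp$, multiplication by $s$ on $B/\fp$ factors through a shift of
$F\ot_BB/\fp$.
\end{lem}

\begin{proof}
Let $K=B_\fp/\fp B_\fp$. Every graded $K$-module is free, so $F\ot_BK$ is the direct
sum of its homology and a contractible DG module. Suppose it were contractible.
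Lift a contracting homotopy to a map $\sigma$ on the free $B_\fp$-module $F_\fp$.
Then $d\sigma+\sigma d$ is null-homotopic. It is also invertible, being congruent
to the identity modulo $\fp$. This forces $\coh^*(F)_\fp=0$, a contradiction.

So $K$ is a direct summand of a shift of $F\ot_BK$. Clear denominators in the
inclusion and the projection. This gives maps from $B/\fp$ to a shift of
$F\ot_BB/\fp$ and back, whose composite is multiplication by a nonzero homogeneous
element of $B/\fp$.
\end{proof}

\begin{prop}\label{prop:hopkins}
If $E,F\in\cF$ and $\Supp E\subset\Supp F$, then $E\in\Thick(F)$.
\end{prop}

\begin{proof}
Take $E$ and $F$ finite semifree, and let $\cC=\Thick(F)\subset\cF$. Since $B$
generates $\cF$, we have $F\ot_BY\in\cC$ for all $Y\in\cF$.

Suppose $E\notin\cC$, and choose an ideal $\fp$ maximal subject to
$E\ot_BB/\fp\notin\cC$. Write $\overline E=E\ot_BB/\fp$. For homogeneous
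$s\notin\fp$ there is, up to a shift of the first term, an exact sequence
\[
0\longrightarrow E\ot_BB/(\fp:s)\xrightarrow{\ s\ }\overline E
\longrightarrow E\ot_BB/(\fp+(s))\longrightarrow0 .
\]
By maximality the last term is in $\cC$. So the first is not, and $(\fp:s)=\fp$,
again by maximality. Thus $\fp$ is prime, and every homogeneous $s\notin\fp$ acts
invertibly on $\overline E$ in $\cF/\cC$. Since $\overline E\neq0$ in $\cF/\cC$, we
reach a contradiction by finding such an $s$ that acts as zero there.

If $\fp\notin\Supp E$, then $\Hom^*_\cF(-,E)_\fp$ vanishes on $B$ and hence on $E$.
So some homogeneous $s\notin\fp$ acts as zero on $E$, and therefore on
$\overline E$. If $\fp\in\Supp E$, then $\fp\in\Supp F$. Tensoring the
factorization of Lemma~\ref{lem:factor} with $E$, we find a homogeneous
$s\notin\fp$ whose action on $\overline E$ factors through a shift of
$F\ot_B\overline E\in\cC$.
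\end{proof}

\begin{prop}[Thick subcategory lemma]\label{prop:thick}
If $M,N\in\cD$ and $\Supp M\subset\Supp N$, then $M\in\gen N$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:trivial} and Lemma~\ref{lem:Phi}(i), there are $E,F\in\cF$
with $\gen M=\gen{\Phi(E)}$ and $\gen N=\gen{\Phi(F)}$. By
Lemmas~\ref{lem:formal}(iii) and~\ref{lem:Phi}(ii),
\[
\Supp E=\Supp M\subset\Supp N=\Supp F .
\]
So $E\in\Thick(F)$ by Proposition~\ref{prop:hopkins}. As $\Phi$ is exact,
$\Phi(E)\in\Thick(\Phi(F))\subset\gen N$, and hence $M\in\gen N$.
\end{proof}

\section{Tensor product property}\label{product}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
We show that $\Supp(M\ot N)=\Supp M\cap\Supp N$ for all $M,N\in\cD$. The theorem
follows on removing $\fm$. The left side is contained in the right by
Lemma~\ref{lem:formal}(iii).

For the other inclusion, use Corollary~\ref{cor:real} to choose a bounded complex
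of $A$-modules $L$ with $\Supp L=\Supp M\cap\Supp N$. By
Proposition~\ref{prop:thick}, $L$ lies in both $\gen M$ and $\gen N$. Let
$L^\#=\Hom_k(L,k)$, with $A$ acting through the antipode. Then
$L\ot L^\#\in\gen M$, and Lemma~\ref{lem:formal}(ii) gives
\[
(L\ot L^\#)\ot L\in\gen{M\ot N}.
\]
The coevaluation $k\to L\ot L^\#$ and the evaluation $L^\#\ot L\to k$ exhibit $L$ as
a direct summand of this complex. Hence $L\in\gen{M\ot N}$, and
$\Supp L\subset\Supp(M\ot N)$.
\end{proof}

\section{Classification of thick tensor ideals}\label{ideal}

Like any finite dimensional Hopf algebra, $A$ is self-injective, and the tensor
product of a projective module with any module, in either order, is projective. For
a self-injective algebra, Rickard's theorem \cite[Theorem~2.1]{Ri} states that the
inclusion of modules into $\cD$ induces an equivalence of triangulated categories
\[
\stmod A\xrightarrow{\ \sim\ }\cD/\Thick(A).
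\]
Here $\Thick(A)$ is a tensor ideal, and the equivalence respects tensor products.
The thick tensor ideals of $\stmod A$ therefore correspond to the thick tensor
ideals of $\cD$ that contain $A$. Since $\Ext_A^{>0}(A,A)=0$, we have
$V_A(A)=\emptyset$. By Lemma~\ref{lem:formal}(iii), $V_A(M)$ depends only on the
image of $M$ in the quotient.

A subset of $\Proj B$ is \emph{specialization closed} if it is a union of closed
subsets. The following statement is Theorem~\ref{thm:class} in explicit form.

\begin{thm}\label{thm:refined}
The assignments
\[
\phi(\cC)=\bigcup_{M\in\cC}V_A(M)\qquad\text{and}\qquad
\psi(V)=\{M\mid V_A(M)\subset V\}
\]
are mutually inverse, inclusion-preserving bijections between the thick tensor
ideals $\cC$ of $\stmod A$ and the specialization closed subsets $V$ of
$\Proj\coh^*(A,k)$.
\end{thm}

\begin{proof}
We work with the thick tensor ideals of $\cD$ that contain $A$. The set $\phi(\cC)$
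is specialization closed, and $\psi(V)$ is such an ideal by
Lemma~\ref{lem:formal}(iii). Both maps preserve inclusions. Every closed subset of
$V$ is a support variety by Corollary~\ref{cor:real}, so $\phi\psi(V)=V$.

It is clear that $\cC\subset\psi\phi(\cC)$. Conversely, suppose that
$V_A(M)\subset\phi(\cC)$. Each of the finitely many generic points
$\fp_1,\ldots,\fp_r$ of $V_A(M)$ lies in the variety of an object of $\cC$, say
$\fp_t\in V_A(N_t)$. Put
\[
N=A\oplus N_1\oplus\cdots\oplus N_r\in\cC .
\]
Then $V_A(M)\subset V_A(N)$, and $\fm\in\Supp N$ because $N\neq0$. So
$\Supp M\subset\Supp N$, and Proposition~\ref{prop:thick} gives
$M\in\gen N\subset\cC$.
\end{proof}

\begin{rem}
When $k$ is algebraically closed, the main theorem of \cite{PW09} says that the
homeomorphism $\mathbb P^{n-1}/G\to\mathbb P^{n-1}$, which raises each coordinate to
the $\ell$th power, carries the rank variety of a module onto its support variety.
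It translates Theorems~\ref{thm:tensor} and~\ref{thm:refined} into the language of
rank varieties, as in \cite{PW15}. It plays no part in the proofs above.
\end{rem}

\end{document}
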